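\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{subsection}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cT{{\mathcal T}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fv{{\mathfrak v}}
\newcommand\fw{{\mathfrak w}}
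\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Lot{\otimes^{\mathbf L}}
\newcommand\Li{{\mathbf L}i}
\newcommand\lto{\longrightarrow}

\title[Varieties with finitely many orbits]
{Singularities and local Hodge theory \\
of varieties with finitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an action of a linear algebraic group with finitely many
orbits imposes no condition on a transversal slice at its centre: if
a punctured germ maps transversally to a quasi-affine variety with
finitely many orbits, then the whole germ is a slice in another such
variety. In particular, every reduced equidimensional isolated
singularity occurs in a variety with two orbits, and every isolated
complete intersection singularity occurs on an orbit closure in a
nonsingular variety with at most three orbits. Hence the primitive
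cohomology of any projective manifold appears in the local
intersection cohomology of a normal two-orbit variety.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Bri09}, Brion proposed to extend the Hodge theory of toric
varieties and their complete intersections to equivariant
compactifications of homogeneous spaces. His results rest on two
hypotheses. The weaker one is that a connected linear algebraic group
acts with finitely many orbits. For a complete nonsingular variety
$X$ with an invariant simple normal crossing divisor $D$, this already
gives a cellular decomposition of $X$, and the vanishing of
$H^i\big(X,\Omega^j_X(\log D)\big)$ for $i>j$
(see \cite[Lem.~1.2.1, Thm.~1.2.2]{Bri09}). The stronger one, log
homogeneity, forces $X$ to be spherical, and is used to allow
coefficients in a nef line bundle. To go beyond spherical varieties,
one needs to know how much geometry is controlled by the finiteness of
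the number of orbits alone.

\medskip

The classical examples suggest that the control is very strong, and
is local. Spherical varieties, Schubert varieties and normalised
nilpotent orbit closures have rational singularities. Local
intersection cohomology vanishes in odd degrees for Schubert varieties
\cite{KL80}, for orbit closures of symmetric subgroups in flag
varieties \cite{LV83}, and for spherical varieties \cite{BJ01}. The
simplest local question concerns a \emph{minimal degeneration}, that
is, the isolated singularity of a variety with two orbits, taken
transversally to the closed orbit. These have been studied for
nilpotent orbits \cite{KP81,FJLS17}, for Dynkin quivers \cite{Bo94}
and for affine Grassmannians \cite{MOV05}. In each case one finds a
short list, consisting mostly of Kleinian singularities and cones over
flag varieties. Moreover, complete normal two-orbit varieties under a
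reductive group are spherical, as conjectured by Luna (see
\cite{Cu03}).

\medskip

In this article we determine all minimal degenerations, for arbitrary
groups. The answer is that
\emph{every reduced equidimensional isolated singularity of positive
dimension is the transversal singularity of a quasi-affine variety on
which a connected linear algebraic group acts with two orbits}
(Corollary \ref{cor:two}).

\medskip

This is the first case of a general extension theorem. Say that a
morphism $\psi:S\to Z$ to a $K$-variety is \emph{transversal} if the
map $K\times S\to Z$, $(\kappa,x)\mapsto\kappa\cdot\psi(x)$ is smooth.
Our main result (Theorem \ref{thm:finite}) states that
\emph{if $S$ is affine, and if $S\setminus\{o\}$ has a transversal
morphism to a quasi-affine variety with finitely many orbits, then $S$
is a slice at $o$ in a quasi-affine variety with finitely many orbits,
which induce the given strata on $S\setminus\{o\}$.}
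Nothing is assumed about the singularity of $S$, or of the strata, at
$o$. Taking $S$ nonsingular, we see that orbit closures in
\emph{nonsingular} varieties with finitely many orbits display all
isolated complete intersection singularities (Corollary
\ref{cor:smooth}).

\medskip

Thus Brion's Hodge-theoretic results have no local counterpart. On a
normal variety with two orbits, the stalks of the intersection complex
may carry the primitive Hodge structures of any projective manifold,
or be impure. The singularities need not be rational, nor even
Cohen--Macaulay (Corollary \ref{cor:hodge} and Remarks
\ref{rem:hodge}).

\medskip

The varieties that we construct are not complete. Example
\ref{exa:proj} shows that rationality and parity vanishing also fail
for normalised orbit closures in a nonsingular projective variety with
finitely many orbits. But we do not obtain a universality statement in
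the complete case, and we do not decide whether Brion's vanishing
theorem with nef coefficients extends to all complete nonsingular
varieties with finitely many orbits.

\medskip

The construction is easiest to describe for an isolated hypersurface
singularity $f(x)=0$ in $\bA^r$. Write $x=cu$, where $c$ is an
$r\times r$ matrix and $u$ is a vector. The group $\GL_r$ acts on the
pairs $(c,u)$ and fixes $x$. We add the translations $c\mapsto c+w(u)$,
where the entries of $w$ are forms of a large degree. These commute,
since they fix $u$, and near $c=1$ they move $x$ along all vector
fields that vanish to high order at the origin. Now let $f$ vary in
the affine span $\cA$ of its orbit, and consider the universal
hypersurface in the space of triples $(c,u,s)$, $s\in\cA$. Its
equation is affine in $s$. So translations of $s$ by syzygies preserve
it, and make it homogeneous away from $u=0$, near $c=1$. Second
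derivatives of $f$ along our vector fields are negligible compared to
first derivatives. As in Mather's theory of finite determinacy
\cite{Ma68}, this gives transitivity along $u=0$ as well.

\medskip

For general $S$, equations cannot be varied freely, and the main work
is to reduce to that situation. In Section \ref{sec:towers} we show
that $S\setminus\{o\}$ becomes a complete intersection in an open
subset of an iterated affine bundle over a variety with finitely many
orbits. The obstructions are cohomology classes, which we kill one
after the other; an essential input is the formality theorem of
Arinkin and C\u ald\u araru \cite{AC12}. Section \ref{sec:action}
constructs the group action, and Section \ref{sec:finite} gives the
applications.

\medskip

Individual orbit closures with bad singularities were known before:
see \cite{Bri99} for non-normal closures of Borel orbits in spherical
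varieties, \cite{Zw03} for the Kronecker quiver, and \cite{Ti11} for
varieties of complexity one. The formulation of our result follows
Vakil's ``Murphy's law'' \cite{Va06}. The idea of adding variables to
reduce to a complete intersection goes back to Elkik \cite{El73}. The
first step of the above construction is related to a question of
Androulidakis and Zambon \cite{AZ13}. Davis, Hung, Ko and Qi
\cite{DHKQ26} recently answered it, by realising the vector fields on
a vector space that vanish to a given order as the image of a Lie
algebroid of finite rank.

\bigskip

\noindent
{\bf Notation.}
Schemes are separated and of finite type over $\bC$, points are
closed, and a \emph{variety} is an integral scheme. All algebraic
groups that act are connected and linear. We write $\bC[U]$ for the
ring of regular functions on $U$, and $U_g$ for the open subset where
a function $g$ is invertible. The letter $S$ denotes a reduced affine
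scheme of pure positive dimension, possibly reducible.

\section{Complete intersections in towers of affine bundles}
\label{sec:towers}

\subsection{Towers}
\label{subsec:towers}

In this section we fix an algebraic group $L$, a quasi-affine
$L$-variety $O$, and non-zero functions $h_1,\ldots,h_n\in\bC[O]$ that
span an $L$-submodule, such that the $O_{h_i}$ are affine and cover
$O$. Let $E_b$ denote the $L$-module spanned by the monomials of
degree $b$ in the $h_i$.

Let $U$ be affine over $O$, and let $\cF$ be a coherent sheaf on $U$.
Then $\cF$ is generated by its global sections, and $H^j(U,\cF)=0$ for
$j\geq n$. Since $H^j(U,\cF)_{h_i}=H^j(U_{h_i},\cF)$, we also have:
\begin{equation}\label{eqn:torsion}
\text{each class in $H^j(U,\cF)$, $j\geq1$, is killed by $E_b$ for
$b\gg0$.}
\end{equation}

A vector bundle on an $O$-scheme will be called \emph{standard} if it
is the pull-back of an $L$-linearised vector bundle on $O$, and
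\emph{filtered} if it has a filtration by sub-bundles with standard
quotients. A \emph{tower} over $U$ is a composite
$U^{(s)}\to\cdots\to U^{(0)}=U$ of torsors under standard bundles. It
is smooth and affine over $U$. A torsor under a filtered bundle is a
tower.

We also fix a smooth morphism $O\to Z$ to a variety. A section of a
vector bundle on a smooth $Z$-scheme will be called \emph{regular} if
its zero scheme is smooth over $Z$, of codimension equal to the rank.
Its Koszul complex is then a resolution. The aim of this section is:

\begin{proposition}\label{prop:ci}
Let $U_0$ be a tower over $O$, and let $W\subset U_0$ be a closed
subscheme, smooth over $Z$, with filtered normal bundle. Then there
are a tower $P$ over $U_0$, a lift $W\to P$, a function $g\in\bC[P]$
equal to $1$ on $W$, and a tuple $\sigma\in\bC[P]^k$ whose restriction
to $P_g$ is a regular section with zero scheme $W$.
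\end{proposition}

\subsection{Killing cohomology classes}
\label{subsec:kill}

Let $W\subset U_0$ be as in the proposition. A \emph{neighbourhood} is
a tower $U$ over $U_0$ together with a lift $i:W\to U$. Then $i$ is a
regular closed immersion. We denote its ideal sheaf by $\cI_U$, and
its normal bundle by $\cN_U$. This bundle is an extension of
$\cN_{U_0}$ by $i^*\cT_{U/U_0}$, and hence is filtered.

A \emph{refinement} of $U$ is a tower $p:U'\to U$ with a lift $i'$ of
$i$. It yields a map $p^*\cI_U\to\cI_{U'}$. We say that a cohomology
class attached to $U$ \emph{dies} if it maps to zero on some
refinement.

\begin{lemma}\label{lem:die}
Let $\cG$ be a coherent sheaf on a neighbourhood $U$.

\smallskip\noindent
{\rm (i)} For $j\geq1$, every class in $H^j(U,\cI_U\Lot\cG)$ maps to
zero in the group $H^j(U',\cI_{U'}\Lot p^*\cG)$ of some refinement.

\smallskip\noindent
{\rm (ii)} For $j\geq0$, every class in $H^j(W,\Li^*\cG)$ is the
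restriction of a class in $H^j(U',p^*\cG)$, for some refinement.
\end{lemma}

\begin{proof}
(i) First let $\cG=\cP$ be standard, and $j=1$. A \v Cech cocycle
$(a_{\alpha\beta})$ with values in $\cI_U\otimes\cP$ defines a
$\cP$-torsor $U'$, with local fibre coordinates $t_\alpha$ such that
$t_\beta-t_\alpha=a_{\alpha\beta}$. The equations $t_\alpha=0$ define
a lift of $W$. The $t_\alpha$ then form a cochain with values in
$\cI_{U'}\otimes\cP$, whose coboundary is the given cocycle.

For $j>1$, use the exact sequence of standard bundles
$$
0\lto\cP\lto\cP\otimes E_b^*\lto\cP'\lto0
$$
given by multiplication by the elements of $E_b$. By
(\ref{eqn:torsion}), our class comes from
$H^{j-1}(U,\cI_U\otimes\cP')$ if $b$ is large. So it dies, by
induction on $j$.

For arbitrary $\cG$, we use decreasing induction on $j$; the groups
vanish for $j\geq n$. Choose an exact sequence
$0\to\cG'\to\cO_U^a\to\cG\to0$. It remains exact on each refinement.
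The image of our class in $H^{j+1}(U,\cI_U\Lot\cG')$ dies. So after a
refinement the class comes from $H^j(U,\cI_U)^a$, and it dies by the
first case.

(ii) The obstruction to lifting lies in $H^{j+1}(U,\cI_U\Lot\cG)$, and
it dies by (i).
\end{proof}

The complex $C_U:=\Li^*\cI_U$ has cohomology sheaves
$\wedge^{m+1}\cN_U^\vee$ in degrees $-m$, for $m\geq0$, compatibly
with refinements.

\begin{lemma}\label{lem:split}
There is a neighbourhood $U$ such that the natural map
$C_U\to\cN_U^\vee$ has a section in the derived category of $W$.
\end{lemma}

\begin{proof}
We claim that for $j\geq1$, for any neighbourhood $U$ and any vector
bundle $\cF$ on $W$, every class
$\alpha\in H^j(W,\cN_U^\vee\otimes\cF)$ dies. This is clear for
$j\geq n$. Assume it in all degrees larger than $j$.

In characteristic zero, the product map
$\cN_U^\vee\otimes\wedge^m\cN_U^\vee\to\wedge^{m+1}\cN_U^\vee$ has a
section. Applying the assumption to the bundle
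$\wedge^m\cN_U^\vee\otimes\cF$, we see that all classes of degree
larger than $j$ with coefficients in $\wedge^{m+1}\cN_U^\vee\otimes\cF$
die. Consider the exact sequences
$$
H^{j+1}(\tau^{\leq-m-1}C_U\otimes\cF)\to
H^{j+1}(\tau^{\leq-m}C_U\otimes\cF)\to
H^{j+m+1}(\wedge^{m+1}\cN_U^\vee\otimes\cF).
$$
The middle group vanishes for $m\geq n$, whatever $U$ is. By
decreasing induction on $m$, all classes in
$H^{j+1}(\tau^{\leq-1}C_U\otimes\cF)$ die. So after a refinement,
$\alpha$ lifts to
$$
H^j(W,C_U\otimes\cF)=H^j(U,\cI_U\Lot i_*\cF).
$$
This lift dies, by Lemma \ref{lem:die}(i) followed by the map
$p^*i_*\cF\to i'_*\cF$. This proves the claim.

Apply the claim to the class of the extension
$$
0\lto\cT_{W/Z}\lto i^*\cT_{U/Z}\lto\cN_U\lto0.
$$
Its image on a refinement is the class of the corresponding
extension. So this sequence splits for some $U$. Then the first
infinitesimal neighbourhood of $W$ in $U$ retracts onto $W$, and hence
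$\cN_U$ extends to it.

We now use the following theorem \cite[Sec.~1]{AC12}: \emph{if
$i:W\to U$ is a regular closed immersion in characteristic zero, whose
normal bundle $\cN$ extends to a vector bundle on the first
infinitesimal neighbourhood, then
$\Li^*i_*\cO_W\cong\bigoplus_m\wedge^m\cN^\vee[m]$.} Since
$C_U[1]=\tau^{\leq-1}\Li^*i_*\cO_W$, the complex $C_U$ is the direct
sum of its shifted cohomology sheaves.
\end{proof}

\subsection{Finding the equations}
\label{subsec:equations}

In the next two lemmas, $Q$ is a variety that is smooth and affine
over $O$.

\begin{lemma}\label{lem:free}
Let $V\subset Q$ be the zero scheme of a regular section $\theta$ of a
filtered bundle $\cE$. Then $V$ lifts to some tower over $Q$ as the
zero scheme of a regular section of a trivial bundle.
\end{lemma}

\begin{proof}
We first find a surjection $\phi:\cO_Q^a\to\cE$ with filtered kernel.
Write $0\to\cE'\to\cE\to\cP\to0$, where $\cP$ is standard and $\cE'$
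has a shorter filtration. Choose a finite-dimensional $L$-module $F$
of sections generating $\cP$ on $O$. The map
$E_b\otimes F\otimes\cO_Q\to\cP$ is surjective with standard kernel,
and lifts to $\cE$ for $b\gg0$ by (\ref{eqn:torsion}). Adding a
surjection onto $\cE'$, given by induction, we obtain $\phi$.

Now $\{(x,\tau)\in Q\times\bA^a \mid \phi(\tau)=\theta(x)\}$ is a
tower over $Q$. On it, $\tau$ is a regular section with zero scheme
$V\times\{0\}$.
\end{proof}

Given $\sigma\in\bC[Q]^k$ and a basis $(\phi_\beta)$ of $E_b$
consisting of monomials, put
\begin{equation}\label{eqn:dil}
Q(\sigma,b):=\Big\{\big(x,(\tau_\beta)\big) ~\Big\vert~
x\in Q,\ \tau_\beta\in\bC^k,\
\sigma(x)=\sum_\beta\phi_\beta(x)\,\tau_\beta\Big\}.
\end{equation}
This is a tower over $Q$. The zero scheme of $\tau=(\tau_\beta)$ maps
isomorphically to that of $\sigma$, and $\tau$ is regular if $\sigma$
is.

\begin{lemma}\label{lem:extend}
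Let $\sigma\in\bC[Q]^k$ be regular with zero scheme $V$, let $\cP$ be
a vector bundle on $Q$, and let $\theta\in H^0(V,\cP)$. For $b\gg0$,
the section $\theta$ extends from $V=\{\tau=0\}$ to $Q(\sigma,b)$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_n,\epsilon_1,\ldots,\epsilon_k$ be anticommuting
variables. On the exterior algebra that they generate, with rational
sections of $\cP$ as coefficients, consider the \v Cech and Koszul
differentials
$$
\delta=\sum_i e_i\wedge{},\qquad
\partial=\sum_a\sigma_a\frac{\partial}{\partial\epsilon_a}.
$$
Since the Koszul complex resolves $\cO_V$, the section $\theta$ is
represented by an element
$$
\omega=\sum_{|A|=|B|+1}\omega_{A,B}\,e_A\,\epsilon_B,
\qquad(\delta+\partial)\omega=0.
$$
Here $\omega_{A,B}$ is regular on $\bigcap_{i\in A}Q_{h_i}$, and
$\omega_{\{i\},\emptyset}$ restricts to $\theta$ on $V_{h_i}$. Choose
$m$ such that $\omega_{A,B}\prod_{l\in A\setminus\{i\}}h_l^m$ is
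regular on $Q_{h_i}$, for all $A$, $B$ and $i\in A$.

Let $b\geq nm$. Each $\phi_\beta$ is divisible by some $h_i^m$. So on
$Q(\sigma,b)$ we may write $\sigma_a=\sum_i\rho_{ia}$, where
$\rho_{ia}$ lies in the ideal $h_i^m\cdot(\tau)$. The nilpotent even
operator
$$
\Pi=\sum_{i,a}\rho_{ia}\,
\frac{\partial}{\partial e_i}\frac{\partial}{\partial\epsilon_a}
$$
satisfies $[\delta,\Pi]=\partial$ and $[\partial,\Pi]=0$. Hence
$\delta\exp(\Pi)=\exp(\Pi)(\delta+\partial)$, and
$\delta\exp(\Pi)\omega=0$.

The part of $\exp(\Pi)\omega$ that does not involve the $\epsilon_a$
has the form $\sum_i\Theta_ie_i$. It is killed by $\delta$, so all the
$\Theta_i$ are equal. Moreover, $\Theta_i-\omega_{\{i\},\emptyset}$ is
a linear combination of terms
$\omega_{A,B}\prod_{l\in A\setminus\{i\}}\rho_{l\,a(l)}$ with $i\in A$
and $|A|\geq2$. These terms are regular where $h_i\neq0$, and vanish
on $\{\tau=0\}$. So the $\Theta_i$ define the required extension.
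\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ci}]
Fix a neighbourhood $U$ as in Lemma \ref{lem:split}. Apply Lemma
\ref{lem:die}(ii) to the successive extension classes of the filtered
bundle $\cN_U$. This gives a refinement $p:U'\to U$ and a filtered
bundle $\cE$ on $U'$ which restricts to $\cN_U$ on $W$.

A section of $C_U\to\cN_U^\vee$ is a class of degree $0$ in the
derived restriction of $p^*\cI_U\otimes\cE$ to $W$. By Lemma
\ref{lem:die}(ii), after refining $U'$ it extends to a map
$\theta:\cE^\vee\to p^*\cI_U$. The restriction of $\theta$ to $W$ is
the identity of $\cN_U^\vee$. So the support of the cokernel of
$\theta$ does not meet $W$. Apply Lemma \ref{lem:die}(ii) to the ideal
sheaf of this support and to the section $1$ on $W$. After refining
$U'$ once more, we obtain $g\in\bC[U']$, equal to $1$ on $W$, such
that $\theta$ is surjective on $U'_g$.

Write $U'=U^{(s)}\to\cdots\to U^{(0)}=U$. Let $W_j\subset U'_g$ be the
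preimage of $W\subset U^{(j)}$, so that $W_s=W$. We have just shown
that $W_0$ is the zero scheme of the regular section $\theta$ of
$\cE$. Also, the torsor $U^{(j+1)}\to U^{(j)}$ has a section over $W$.
Hence $W_{j+1}$ is the zero scheme in $W_j$ of a regular section
$\theta_j$ of a standard bundle.

We show by induction that each $W_j$ lifts to a tower over $U'_g$ as
the zero scheme of a regular section of a trivial bundle. For $j=0$,
this is Lemma \ref{lem:free}. Suppose that it holds for $j$. By Lemma
\ref{lem:extend}, we may assume that $W_j=\{\tau=0\}$ with $\tau$
regular, and that $\theta_j$ extends to a section $\Theta_j$ on the
tower. Then $(\tau,\Theta_j)$ is a regular section of a standard
bundle, with zero scheme $W_{j+1}$, and Lemma \ref{lem:free} applies.

Finally, a tower over $U'_g$ is isomorphic, as a scheme over $U'_g$,
to $P_g$ for a tower $P$ over $U'$. Indeed, the class of each torsor
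extends after multiplication by a power of $g$, and this
multiplication does not change the total space. The equations of $W$
also extend to $P$ after multiplication by a power of $g$.
\end{proof}

\section{Construction of the group action}
\label{sec:action}

\subsection{The extension theorem}
\label{subsec:ext}

This section is devoted to the proof of the following result.

\begin{theorem}\label{thm:ext}
Let $S_0\subset S$ be a dense open subset, and let $\psi:S_0\to Z$ be
a transversal morphism to a quasi-affine $K$-variety. Then there are a
connected linear algebraic group $G$, an affine $G$-variety $Y$, and a
transversal closed immersion $S\subset Y$, such that
$$
S\cap G\cdot x=\psi^{-1}\big(K\cdot\psi(x)\big)\qquad(x\in S_0).
$$
\end{theorem}

By Chevalley's theorem, $K$ embeds in some group
$K'=\GL_a\times\bG_m$ as the stabiliser of a vector in a
representation. Then $K'/K$ is quasi-affine, and so is $K'\times^KZ$.
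Replacing $Z$ by the latter variety preserves transversality and the
preimages of orbits. So \emph{we assume from now on that $K$ is a
product of general linear groups.}Put $W:=K\times S_0$. By assumption, $W$ is smooth over $Z$, of some
relative dimension $d$. Choose a closed immersion
$K\times S\subset\bA^r$ with $r>d$, such that the matrix entries of
$\kappa\in K$ are among the coordinates. We identify $S$ with
$\{e\}\times S$.

The differentials of the coordinates give a surjection
$\cO_W^r\to\Omega^1_{W/Z}$. Its kernel is generated by finitely many
sections. Multiplying them by high powers of generators of the ideal
of $(K\times S)\setminus W$, we may assume that they extend to
$K\times S$ and vanish outside $W$. They are then the rows of an
$r'\times r$ matrix $\mu$ on $K\times S$, which is zero outside $W$,
and has rank $r-d$ and kernel $\cT_{W/Z}$ on $W$.

Let $O_1$ be the variety of $r'\times r$ matrices of rank $r-d$. It is
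homogeneous under $\GL_{r'}\times\GL_r$, acting by
$(a',a)\cdot\mu=a'\mu a^{-1}$. Set
$$
L:=\GL_{r'}\times\GL_r\times K,\qquad O:=O_1\times Z,\qquad
U_0:=O\times\bA^r.
$$
Then $W$ is a closed subscheme of $U_0$. Its normal bundle is an
extension of $\cO_W^r/\ker(\mu)$ by $\mu^*\cT_{O_1}$, and so is
filtered.

Next we choose the $h_i$. Embed $Z$ as an open $K$-stable subset of an
affine $K$-variety. Take a basis of a finite-dimensional $K$-module
that generates the ideal of the complement. Let $h_1,\ldots,h_n$ be
the products of these functions with the monomials of some large
degree in the minors of size $r-d$. They satisfy the assumptions of
Subsec.~\ref{subsec:towers}. Moreover, their restrictions to $S_0$
extend to functions on $S$, with common zero set $S\setminus S_0$.

Let $\pi:P\to O$ be a tower. We say that $\sigma\in\bC[P]^k$ is
\emph{submersive at $x$} if its restriction to the nonsingular variety
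$\pi^{-1}\big(L\cdot\pi(x)\big)$ is a submersion to $\bC^k$ at $x$.

\begin{lemma}\label{lem:subm}
There are a tower $P$ over $U_0$, a lift $S_0\to P$, a function
$g\in\bC[P]$ equal to $1$ on $S_0$, and $\sigma\in\bC[P]^k$, such that
$S_0$ is the zero scheme of $\sigma$ in $P_g$, and $\sigma$ is
submersive at every point of $P_g$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:ci} to $W$, and append the entries of
$\kappa-e$ to the equations. The resulting tuple $\sigma$ has zero
scheme $S_0$ in $P_g$. Over an orbit $O_1\times K\cdot z$, the
equations of $W$ cut out transversally the nonsingular scheme
$K\times\psi^{-1}(K\cdot z)$, on which $\kappa$ is a submersion. So
$\sigma$ is submersive along $S_0$.

It remains to treat the other points. Consider the coherent sheaf of
derivations of $\cO_P$ whose restriction to $\pi^{-1}\cO_O$ is an
$\cO_P$-linear combination of vector fields of $L$. Let
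$D_1,\ldots,D_s$ be global generators. Since $\pi$ is smooth, they
span the tangent spaces to the preimages of all orbits. So the
$D_j\sigma$, together with $(\sigma)\cO^k$, generate $\cO^k$ on $P_g$.
Let $J$ be the ideal generated by the $h_i$. For some integer $C$, we
then have
$$
J^C\,\bC[P_g]^k\subset
\sum_j\bC[P_g]\,D_j\sigma+(\sigma)\,\bC[P_g]^k.
$$

Let $Q=P(\sigma,C+1)$ as in (\ref{eqn:dil}), let $B=\bC[Q_g]$, and put
$$
v_j=D_j\sigma-\sum_\beta(D_j\phi_\beta)\,\tau_\beta\in B^k.
$$
Both $\sigma$ and $v_j-D_j\sigma$ lie in $(\tau)J^CB^k$. Hence
$$
J^CB^k\subset\sum_jBv_j+(\tau)J^CB^k.
$$
By Nakayama's lemma, there is $g'\in1+(\tau)B$ such that
$g'J^CB^k\subset\sum_jBv_j$. So the $v_j$ span $\bC^k$ wherever
$gg'\neq0$. Differentiating the equation in (\ref{eqn:dil}), we see
that $\tau$ is submersive at all such points. Now replace
$(P,g,\sigma)$ by $(Q,g^mg',\tau)$, with $m$ large.
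\end{proof}

We fix $P$, $g$, $\sigma$ as in the lemma, and choose an affine model
of $P$. Let $A\subset\bC[P]$ be the subalgebra generated by the $h_i$,
by $g$, by the entries of $\sigma$, by the coordinates of $\bA^r$, and
by the products $h_i^mf$. Here $f$ runs over a finite set of
generators of $\bC[P_{h_i}]$, and $m$ is so large that these products
are regular on $P$ and restrict to elements of $\bC[S]$. Put
$\bar P:=\Spec A$. Then $P$ is the open subset of $\bar P$ where the
$h_i$ do not all vanish. Restriction gives a surjection $A\to\bC[S]$.
Thus \emph{$S$ is the closure of $S_0$ in $\bar P$, and $g=1$ on $S$.}

\subsection{Locally nilpotent vector fields}
\label{subsec:fields}

The group $L$ is the unit group of a product $\fl$ of matrix algebras,
which we also view as its Lie algebra. Let $\Delta\in\bC[\fl]$ be the
product of the determinants. We let $L$ act on $\fl$ by
$l\cdot c=cl^{-1}$, and on $\bar P\times L$ through the second factor.
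The morphism
$$
u:P\times L\lto O,\qquad(x,c)\longmapsto c^{-1}\cdot\pi(x)
$$
is smooth and equivariant. Since $E_1$ is an $L$-module, the space
$u^*E_1$ consists of regular functions on $\bar P\times L$, and
generates the same ideal as the $h_i$. We denote this ideal by $J$.

\begin{proposition}\label{prop:fields}
There are an affine $L$-variety $M$, an equivariant morphism
$c:M\to\fl$ with $c^{-1}(L)=\bar P\times L$, and a finite-dimensional
$L$-module $\fv$ of derivations of $\bC[M]$, with the following
properties.

\smallskip\noindent
{\rm (i)} $u^*E_1\subset\bC[M]$. At each point of $P\times L$, the
values of $\fv$ form the tangent space to the fibre of $u$.

\smallskip\noindent
{\rm (ii)} For each $b\geq0$, the space $(u^*E_b)\,\fv$ generates the
Lie algebra of a unipotent group $N_b$ of automorphisms of $M$,
normalised by $L$.
\end{proposition}

\begin{proof}
The map $(u,c):P\times L\to O\times L$ is a composite of
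$L$-equivariant torsors. If $\cP$ is a linearised bundle on $O$, then
$c^{-1}$ defines an equivariant isomorphism $\pi^*\cP\cong u^*\cP$. So
these are torsors under bundles of the form $u^*\cP$.

We extend them, one at a time, over $O\times\fl$. Suppose that one
stage has been extended to an $L$-variety $Q$ over $O\times\fl$. Since
$L$ is reductive, the next equivariant torsor is classified by an
element of
$$
H^1(Q_\Delta,u^*\cP)^L=
\varinjlim_m H^1(Q,\Delta^{-m}u^*\cP)^L.
$$
So it extends to an equivariant torsor under some
$\Delta^{-m}u^*\cP$, which is the pull-back of a twist of $\cP$ by a
character. In this way we obtain an equivariant tower
$$
\tilde M=\tilde M^{(s)}\lto\cdots\lto\tilde M^{(1)}=O\times\fl
\lto\tilde M^{(0)}=O,\qquad\tilde M_\Delta=P\times L.
$$

Over a small affine open subset of $O$, the tower is trivial, with
fibre coordinates $t^{(1)},\ldots,t^{(s)}$. Call an $\cO_O$-linear
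derivation $\xi$ \emph{triangular} if $\xi(t^{(j)})$ consists of
functions on $\tilde M^{(j-1)}$, for all $j$. This does not depend on
the trivialisation. The triangular derivations form an $L$-linearised
quasi-coherent sheaf on $O$, which locally contains all the partial
derivatives. Since $O$ is quasi-affine, there is a finite-dimensional
$L$-module $\fv$ of global triangular derivations that spans the
relative tangent bundle of $\tilde M$ over $O$.

Put $A':=A\otimes\bC[L]$. Every function on $P\times L$ is carried
into $A'$ by some power of $J$. So, after replacing $\fv$ by
$(u^*E_m)\fv$ with $m$ large, we may assume that $\fv$ preserves the
finitely generated algebra $A'$.

Fix one trivialisation. Give positive weights
$w_1\ll\cdots\ll w_s$ to the $t^{(j)}$, and weight $0$ to the
functions on $O$, so that every element of $\fv$ lowers the weighted
degree. The same then holds for $(u^*E_b)\fv$. Brackets of more than
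$w_s$ such derivations vanish. Also, any function on $\tilde M$ is
killed by all sufficiently long products of them. So they generate the
Lie algebra of a unipotent group $N_b$, and $L\ltimes N_b$ acts
rationally on $\bC[\tilde M]$.

The algebra $A'\cap\bC[\tilde M]$ is stable under $L\ltimes N_0$, and
its localisation at $\Delta$ is $A'$. Choose a finitely generated
subalgebra $R$ of it with the same two properties, containing $u^*E_1$
and the entries of $c$. Then $R$ is stable under each $N_b$, and
$M:=\Spec R$ has the required properties.
\end{proof}

\subsection{Proof of the extension theorem}
\label{subsec:proof}

We keep the notation $R=\bC[M]$, and put
$B:=\bC[\bar P_g\times L]$, a localisation of $R$.

\medskip

\noindent
\emph{The space of equations.}
Choose $m\geq1$ such that $s_0:=\Delta^m\sigma$ lies in $R^k$. We
twist the action of $L$ on $R^k$ by a character, so that $s_0$ is
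fixed.

The space $\fv s_0$ spans $\bC^k$ at each point $(x,c)$ of
$P_g\times L$. Indeed, the fibre of $u$ through that point maps
submersively onto $\pi^{-1}\big(L\cdot\pi(x)\big)$. So, by Lemma
\ref{lem:subm}, $\fv s_0$ spans $\bC^k$ modulo the vector $s_0(x,c)$.
This vector also lies in the span: the fibre contains the curve
$t\mapsto\big(x,(t,t,e)\,c\big)$, along which $s_0$ is multiplied by
$t^{m(r+r')}$.

It follows that there is an integer $C$ such that
$$
J^CB^k\subset B\cdot\fv s_0.
$$
Fix $b>C$, and put
$$
\fw:=(u^*E_b)\,\fv,\qquad G_1:=L\ltimes N_b.
$$
Let $F_1:=\fw s_0$, and let $F_2\subset R^k$ be spanned by all
$\xi_1\cdots\xi_js_0$ with $j\geq2$ and $\xi_1,\ldots,\xi_j\in\fw$.
Then $F:=F_1+F_2$ is a finite-dimensional $G_1$-module, and the affine
space
$$
\cA:=s_0+F\subset R^k
$$
is $G_1$-stable. Since $\fv$ kills $u^*E_b$, we have
$F_2\subset J^{2b}B^k$. Also,
$J^{2b}B^k\subset J^{2b-C}\cdot\fv s_0=J^{b-C}\cdot F_1$. Hence
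\begin{equation}\label{eqn:second}
F_2\subset J\cdot F_1\quad\text{in }B^k.
\end{equation}

\medskip

\noindent
\emph{The group and the variety.}
Let $\Sigma$ be a finite-dimensional $G_1$-module that generates the
kernel of the multiplication map $R\otimes F\to R^k$. An element
$\eta\in\Sigma$ is a morphism $M\to F$ such that $\eta(y)$ vanishes at
$y$, for every $y\in M$. The vector group $\Sigma$ acts on
$M\times\cA$ by
$$
\eta\cdot(y,s)=\big(y,s+\eta(y)\big).
$$
Together with the diagonal action of $G_1$, this defines an action of
the connected linear algebraic group
$$
G:=G_1\ltimes\Sigma,
$$
which preserves the closed subscheme
$Y':=\{(y,s) \mid s(y)=0\}$.

Write $\Sigma(y)\subset F$ for the space of values of $\Sigma$ at $y$.
We need two facts about it.

\smallskip

(a) If $y\in P_g\times L$, then evaluation at $y$ is a surjection
$F\to\bC^k$ with kernel $\Sigma(y)$. Indeed, $F_1$ spans $\bC^k$ at
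$y$, so that the kernel of $\cO_M\otimes F\to\cO_M^k$ is a sub-bundle
near $y$.

\smallskip

(b) If $y\in(\bar P_g\setminus P)\times L$, then
$F_2\subset\Sigma(y)+F_1$. Indeed, by (\ref{eqn:second}), any
$\zeta\in F_2$ can be written as $\sum_ja_j\zeta_j$ with
$a_j\in JB$ and $\zeta_j\in F_1$. The syzygy
$1\otimes\zeta-\sum_ja_j\otimes\zeta_j$ lies in $B\cdot\Sigma$, and
its value at $y$ is $\zeta$.

\smallskip

Let $Y_0$ be the part of $Y'$ above $P_g\times L$. By (a), it is an
affine bundle over $P_g\times L$, and hence a variety. Let $Y$ be its
closure, with the reduced structure. This is an irreducible component
of $Y'$. So $Y$ is an affine $G$-variety.

\medskip

\noindent
\emph{The orbits that meet $Y_0$.}
For an $L$-orbit $\omega\subset O$, let $Y_\omega$ be its preimage
under $u:Y_0\to O$. If non-empty, this is a nonsingular variety. The
Lie algebra $\fg$ spans each of its tangent spaces: $\fl$ accounts for
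$\omega$, the space $\fw$ for the fibre of $u$ in $P_g\times L$, and
$\Sigma$ for the fibre of $Y_0\to P_g\times L$, by (a). So $Y_\omega$
lies in a single $G$-orbit.

The rational map $u$ is equivariant for the projection $G\to L$. So
distinct $\omega$ give distinct $G$-orbits. Also, the zero set of
$u^*E_1$ in $Y$ is $G$-stable and does not meet $Y_0$.

\medskip

\noindent
\emph{The slice.}
Consider the morphism
$$
q:Y\lto\fl\times\cA,\qquad(y,s)\longmapsto\big(c(y),s\big).
$$
Its scheme-theoretic fibre at $(e,s_0)$ is a closed subscheme of
$\bar P$. Let $S'$ be the intersection of that fibre with $\bar P_g$.
Then $S'\cap P=\{\sigma=0\}\cap P_g=S_0$.

We claim that for each $x\in S'$, the map $\gamma\mapsto q(\gamma\cdot x)$
is a submersion at $e\in G$. If $x\in S_0$, then $G\cdot x$ contains
some $Y_\omega$ as an open neighbourhood of $x$, and $q$ is a
submersion on $Y_\omega$ at $x$ because $\sigma$ is submersive. Now
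let $x\notin S_0$, and consider the image of the differential in
$\fl\oplus F$. Since $L$ fixes $s_0$, the image of $\fl$ is
$\fl\oplus0$. Modulo this subspace, the image of $\fw$ is $F_1$, and
that of $\Sigma$ is $\Sigma(x)$. By (b), these span $F$. This proves
the claim.

Therefore the morphism of smooth $Y$-schemes
$$
G\times Y\lto\fl\times\cA\times Y,\qquad
(\gamma,y)\longmapsto\big(q(\gamma^{-1}\cdot y),y\big)
$$
is smooth at all points $(\gamma,\gamma\cdot x)$ with $x\in S'$, as
may be checked on the fibres over $Y$. Restricting it above
$\{(e,s_0)\}\times Y$, we conclude that
\emph{the action map $G\times S'\to Y$ is smooth.}

In particular, $S'$ is reduced. The open subset of $Y$ where $u^*E_1$
does not vanish is dense and $G$-stable. Its preimage $G\times S_0$ is
therefore dense in $G\times S'$. So $S'$ is the closure of $S_0$ in
$\bar P_g$, that is, $S'=S$. Since $S$ is closed in $\bar P$, it is
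closed in $Y$.

Finally, $u(x)=\big(\mu(x),\psi(x)\big)$ for $x\in S_0$, and the
$L$-orbits in $O$ are the products $O_1\times K\cdot z$. Moreover,
$u^*E_1$ vanishes on $S\setminus S_0$. The above description of the
orbits thus gives $S\cap G\cdot x=\psi^{-1}\big(K\cdot\psi(x)\big)$.
\qed

\section{Varieties with finitely many orbits}
\label{sec:finite}

\subsection{Transversal slices}
\label{subsec:slices}

Let $X$ be a $G$-variety and $o\in X$. A subscheme $S\subset X$ is a
\emph{slice at $o$} if its inclusion is transversal and
$S\cap G\cdot o=\{o\}$. In that case there is an isomorphism of
analytic germs
\begin{equation}\label{eqn:prod}
(X,o)\cong(G\cdot o,o)\times(S,o),
\end{equation}
under which the orbits correspond to their intersections with $S$.
Indeed, the fibre at $o$ of the smooth map $G\times S\to X$ is
$G_o\times\{o\}$. So if $\Gamma\subset G$ is a nonsingular subvariety
through $e$, with tangent space complementary to that of $G_o$, then
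$\Gamma\times S\to X$ is \'etale at $(e,o)$.

\begin{theorem}\label{thm:finite}
For a point $o\in S$, the following assertions are equivalent.

\smallskip\noindent
{\rm (i)} $S$ is a slice at $o$ in a quasi-affine variety $X$ with
finitely many orbits of a connected linear algebraic group.

\smallskip\noindent
{\rm (ii)} There is a transversal morphism
$\psi:S\setminus\{o\}\to Z$ to a quasi-affine variety with finitely
many orbits of a connected linear algebraic group.

\smallskip\noindent
Given $\psi$, one may choose $X$ so that its orbits correspond
bijectively, by intersection with $S$, to $\{o\}$ and the non-empty
preimages of the orbits in $Z$. This variety $X$ is nonsingular
(resp.~normal) if $S$ is.
\end{theorem}

\begin{proof}
If (i) holds, take $Z=X$. Conversely, apply Theorem \ref{thm:ext} to
$S_0=S\setminus\{o\}$, and put $X:=G\cdot S$. This is an open subset
of $Y$, and every orbit in $X$ meets $S$. The orbit of a point of
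$S_0$ does not contain $o$, so that $S\cap G\cdot o=\{o\}$. The other
orbits are described by Theorem \ref{thm:ext}. The last assertion
holds because $G\times S\to X$ is smooth and surjective.
\end{proof}

\begin{corollary}\label{cor:two}
An analytic germ of positive dimension is the germ of a slice at a
point of the closed orbit in some variety with two orbits if and only
if it is reduced, equidimensional, and nonsingular away from its
centre.
\end{corollary}

\begin{proof}
These conditions are necessary, by (\ref{eqn:prod}). Conversely, an
isolated singularity is algebraic, by \cite[Thm.~3.8]{Ar69}. So it is
a germ $(S,o)$, where $S\setminus\{o\}$ is nonsingular. Apply Theorem
\ref{thm:finite} with $Z$ a point.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $V\subset\bC^r$ be a germ at $0$, defined by polynomials, of one
of the following kinds:

\smallskip\noindent
{\rm (i)} a complete intersection of positive dimension with an
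isolated singularity;

\smallskip\noindent
{\rm (ii)} a union of hypersurfaces which are nonsingular and meet
transversally away from $0$;

\smallskip\noindent
{\rm (iii)} the locus where a matrix has rank at most a given integer,
the matrix being transversal to the rank strata away from $0$.

\smallskip\noindent
Then there are a nonsingular quasi-affine variety $X$ with finitely
many orbits and a closed stable subset $X'\subset X$, such that
$(X,X')$ is isomorphic near some point to the product of $(\bC^r,V)$
with a manifold. In case {\rm (i)}, $X$ has at most three orbits.
\end{corollary}

\begin{proof}
Let $S$ be a small affine open neighbourhood of $0$ in $\bA^r$. In
case (i), the $k$ equations give a transversal morphism from
$S\setminus\{0\}$ to $\bA^k$ with the action of $\GL_k$. In case (ii),
the equations of the $k$ hypersurfaces give one to $\bA^k$ with the
action of $\bG_m^k$. In case (iii), use the space of matrices with the
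action by row and column operations. Then apply Theorem
\ref{thm:finite}.
\end{proof}

\subsection{Local Hodge theory}
\label{subsec:hodge}

We normalise intersection complexes so that they restrict to the
constant sheaf, in degree $0$, on the nonsingular locus.

\begin{corollary}\label{cor:hodge}
Let $V$ be a nonsingular projective variety of dimension $d\geq1$, and
let $\cL$ be an ample invertible sheaf on $V$. There are a normal
quasi-affine variety $X$ with two orbits, and a point $o$ of its
closed orbit, with the following properties.

\smallskip\noindent
{\rm (i)} For $0\leq j\leq d$, the local intersection cohomology group
$IH^j_o(X)$ is isomorphic, as a Hodge structure, to the primitive part
of $H^j(V)$ with respect to $\cL$.

\smallskip\noindent
{\rm (ii)} Let $f:\tilde X\to X$ be a resolution of singularities, and
let $i\geq1$. Then the length of $R^if_*\cO_{\tilde X}$ at the generic
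point of the closed orbit is $\sum_{m\geq0}\dim H^i(V,\cL^m)$.
\end{corollary}

\begin{proof}
Let $S=\Spec\bigoplus_{m\geq0}H^0(V,\cL^m)$, with vertex $o$, and
apply Theorem \ref{thm:finite} with $Z$ a point. Intersection
complexes, as Hodge modules up to shift, are compatible with smooth
pull-back, and so are the sheaves $R^if_*\cO_{\tilde X}$. Using the
two smooth maps from $G\times S$ to $X$ and to $S$, we may thus
compute on $S$.

For $j\leq d$, we have $IH^j_o(S)=H^j(S\setminus\{o\})$. By the Gysin
sequence and the hard Lefschetz theorem, this is the cokernel of
$c_1(\cL):H^{j-2}(V)(-1)\to H^j(V)$, which gives (i). The total space
of $\cL^{-1}$ is a resolution of $S$, and the $i$-th cohomology group
of its structure sheaf is $\bigoplus_{m\geq0}H^i(V,\cL^m)$. This gives
(ii).
\end{proof}

\begin{remarks}\label{rem:hodge}
(i) If $V$ is a curve of positive genus, then $X$ has non-rational
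singularities, and local intersection cohomology of odd degree which
is not of Tate type. If $V$ is an abelian surface, then $X$ is not
Cohen--Macaulay. Applying Corollary \ref{cor:two} to a cusp surface
singularity, whose link has $H^1$ of weight $0$, we see that pointwise
purity fails as well.

\smallskip\noindent
(ii) One may take the group to be simple, if $X$ is only required to
be quasi-projective. Indeed, embed $G$ in some $\SL_a$, and replace
$X$ by $\SL_a\times^GX$. This changes neither the set of orbits nor
the slices. So the completeness assumption in the theorem of
\cite{Cu03} cannot be removed, even to obtain a restriction on the
singularities.
\end{remarks}

\subsection{The complete case}
\label{subsec:complete}

We end with an example inside a variety that satisfies the assumptions
of \cite[Sec.~1.2]{Bri09}. It is obtained by extracting roots along
the boundary of the closure of a linear space in a product of
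projective lines; see \cite{AB16} for these closures.

\begin{example}\label{exa:proj}
Let $m\geq3$. Let $H$ be the Hirzebruch surface obtained by gluing two
copies of $\bA^1\times\bP^1$, with coordinates $(x,v)$ and
$(x^{-1},\ell)$, via $v=x^m\ell$. The maps
$(x,\ell)\mapsto(tx,s\ell+a)$, where $t,s\in\bG_m$ and $a\in\bG_a$,
extend to automorphisms of $H$. The subgroup $\{s=1\}$ has seven
orbits. On two of them, $\ell$ is a finite coordinate and is
translated by $\bG_a$. On the other five, $\bG_a$ acts trivially.

Let $G$ be the connected solvable group of automorphisms of $H^3$
given by
$$
(x_i,\ell_i)\longmapsto(t_ix_i,\,s\ell_i+a_i)\quad(i=1,2,3),
\qquad a_1+a_2+a_3=0.
$$
A product of three of the above orbits is a single $G$-orbit, unless
all three $\ell_i$ are finite coordinates on it. In that case it
splits into two orbits, according as $\ell_1+\ell_2+\ell_3$ vanishes
or not. So $G$ has finitely many orbits in the nonsingular projective
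variety $H^3$.

Let $X'$ be the closure of the orbit
$\{\sum_i\ell_i=0\}\subset(\bG_m\times\bA^1)^3$. Near the point
$x=0$, $v=(1,1,1)$, use the analytic coordinates $v_i$ and
$y_i=x_iv_i^{-1/m}$. Then $X'$ is the product of a manifold with the
cone
$$
(y_1y_2)^m+(y_1y_3)^m+(y_2y_3)^m=0.
$$
The substitution $y_i\mapsto y_i^{-1}$ shows that the normalisation of
this cone is a cone over the Fermat curve of degree $m$. Thus the
normalisation of $X'$ is a projective variety with finitely many
orbits and non-rational singularities. Its local intersection
cohomology in degree $1$ has dimension $(m-1)(m-2)$ at a point above
the given one.
\end{example}

\begin{remarks}
(i) We do not know whether every isolated singularity is a slice in a
\emph{complete} variety with finitely many orbits.

\smallskip\noindent
(ii) A slice in a variety with finitely many orbits has only finitely
many local analytic types. Theorem \ref{thm:finite} reduces the
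converse to the construction of one transversal morphism on the
punctured germ. Whether such a morphism always exists remains open.
\end{remarks}

\end{document}
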